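\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\g}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hgt}{\operatorname{ht}}
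\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The range of the strong Hausdorff-Young inequality]{The range of the strong Hausdorff-Young inequality on non-Kac compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(\g,p)$ be the set of parameters $x$ for which Youn's twisted Fourier transform $\F^{(x)}_p:L^p(\g)\to\ell^{p'}(\widehat\g)$ is bounded. We determine $I(O_F^+,p)$, endpoints included, for all non-Kac free orthogonal quantum groups and all $1\le p<2$. We then show that sub-exponential growth cannot be relaxed to coamenability in Youn's theorem $I(\g,p)=[0,1]$. Namely, we construct coamenable non-Kac compact matrix quantum groups with $I(\g,1)=[0,1]$ and $I(\g,p)\supsetneq[0,1]$ for all $1<p<2$. For each such $p$, the range can contain any prescribed bounded interval. Finally, we prove that $I(\g\times\overline\g,1)=[0,1]$ for every coamenable non-Kac $\g$, where $\overline\g$ is the complex conjugate of $\g$.
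\end{abstract}

\maketitle

\section{Introduction}

The Hausdorff-Young inequality is one of the few results of classical Fourier analysis that hold on every locally compact quantum group \cite{Coo10,Cas13}. On a {\it non-Kac} compact quantum group $\g$, the Fourier coefficients can also be conjugated by the modular matrices $Q=(Q_\alpha)_{\alpha\in\Irr(\g)}$, and one may ask how much conjugation the inequality tolerates. To study this, Youn \cite{You25} introduced the {\it twisted Fourier transforms}
\begin{equation}\label{eq-def}
\F^{(x)}_p(f)=Q^{-(\frac1p-\frac12)x}\widehat f\,Q^{(\frac1p-\frac12)x}
\end{equation}
and the set $I(\g,p)$ of all $x\in\re$ for which $\F^{(x)}_p:L^p(\g)\to\ell^{p'}(\widehat\g)$ is bounded.

For $1\le p<2$, the main theorem of \cite{You25} states that $[0,1]\subseteq I(\g,p)$, with equality if $\g$ is a non-Kac compact matrix quantum group whose dual has sub-exponential growth. For a non-Kac free orthogonal quantum group $O_F^+$ with $F\in GL_N(\Comp)$, put
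\begin{equation}\label{eq-kappa}
\kappa=\frac{\log\frac{d_1+\sqrt{d_1^2-4}}{2}}{2\log\norm F},\qquad d_1=\Tr(F^*F).
\end{equation}
Then \cite[Theorem 5.6]{You25} gives
\[
\{x:|2x-1|\le\kappa-2\}\subseteq I(O_F^+,p)\subseteq\{x:|2x-1|\le\kappa\},
\]
so the range exceeds $[0,1]$ when $\kappa>3$. Wu and Yang \cite{WY26} have since extended the twisted transforms to locally compact quantum groups and studied their norms and extremizers. To our knowledge, the results of \cite{You25} on $I(\g,p)$ have not been improved. They leave two natural questions. What is $I(O_F^+,p)$? Does coamenability already force $I(\g,p)=[0,1]$ in the non-Kac case?

In Section \ref{sec-free}, we answer the first question (Theorem \ref{thm-free}). For all $N\ge3$ and $1\le p<2$,
\[
I(O_F^+,p)=\Big(\frac{1-\kappa}2,\frac{1+\kappa}2\Big).
\]
Thus the range exceeds $[0,1]$ for {\it every} non-coamenable $O_F^+$, and it is an open interval. Boundedness comes from the method of \cite{Ver07,BVY21,You22}, with the modular weights kept on the individual tensor legs. The failure at the endpoints requires two-sided $L^s$-estimates in a critical case not covered by \cite[Corollary 3.3]{You22}.

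In Sections \ref{sec-odd} and \ref{sec-tree}, we answer the second question negatively. We construct coamenable non-Kac compact matrix quantum groups $\g_r$, $r=0,1,2,\dots$, and absolute constants $\varepsilon_0,r_0>0$ such that
\[
\{x:|x|<\varepsilon_0(p-1)r\}\subseteq I(\g_r,p),\qquad 1<p<2,\ r\ge r_0
\]
(Theorem \ref{thm-tree}). The construction places $r$ copies of $SU(2)$ on each edge of a tree. Section \ref{sec-odd} shows that the Hausdorff-Young constant improves by a fixed factor for each copy of $SU(2)$ in which a function is odd. Section \ref{sec-tree} arranges that large modular matrices occur only together with many odd variables. It uses a fiber functor on the Arano-Vaes category \cite{AV16} of a non-unimodular group. Whether such a functor can exist was asked in \cite[Section 6]{VV19}.

In Section \ref{sec-one}, we turn to $p=1$. We show that $I(\g_r,1)=[0,1]$, so that $I(\g,p)$ can depend on $p$ (Theorem \ref{thm-one}). We also prove that $I(\g\times\overline\g,1)=[0,1]$ for every coamenable non-Kac $\g$, with no growth assumption (Theorem \ref{thm-double}). We have not been able to decide whether the factor $\overline\g$ can be omitted. The table collects our results for non-Kac quantum groups.

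\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
 & $p=1$ & $1<p<2$\\
\hline
$O_F^+$, $N\ge3$ & \multicolumn{2}{c|}{$(\frac{1-\kappa}2,\frac{1+\kappa}2)$ (Theorem \ref{thm-free})}\\
\hline
$\g_r$, $r\ge r_0$ (coamenable) & $[0,1]$ (Theorem \ref{thm-one}) & $\supsetneq[0,1]$ (Theorem \ref{thm-tree})\\
\hline
$\g\times\overline\g$, $\g$ coamenable & $[0,1]$ (Theorem \ref{thm-double}) & not treated\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{Compact quantum groups}

We use the conventions of \cite{You25} and refer to \cite{NT13} for the general theory. Inner products are linear in the second variable. Representations of compact quantum groups are unitary and finite dimensional. For a representation $u$ on $H_u$, we write $u_{\xi,\eta}=(\xi^*\otimes1)u(\eta\otimes1)$. These coefficients span the $*$-algebra $\Pol(\g)$.

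The positive matrices $Q_u$ commute with intertwiners and satisfy $Q_{u\otimes v}=Q_u\otimes Q_v$. We put $n_u=\dim H_u$ and $d_u=\Tr(Q_u)=\Tr(Q_u^{-1})$. Then $d_u\ge n_u$, with equality only if $Q_u=1$. For irreducible $u$, the Haar state $h$ satisfies
\begin{equation}\label{eq-schur}
h(u_{\xi',\eta'}^*u_{\xi,\eta})=\frac{\la\xi,Q_u^{-1}\xi'\ra\la\eta',\eta\ra}{d_u},\qquad
h(u_{\xi,\eta}u_{\xi,\eta}^*)=\frac{\norm\xi^2\norm{Q_u^{1/2}\eta}^2}{d_u}.
\end{equation}
If $u$ is irreducible and $R\in H_u\otimes H_{\bar u}$ is an invariant vector with $\norm R^2=d_u$, then
\begin{equation}\label{eq-R}
\norm{(\eta^*\otimes1)R}=\norm{Q_u^{1/2}\eta},\qquad\eta\in H_u.
\end{equation}
We call $u_{\xi,\eta}$ a {\it coefficient of type $(\lambda,\mu)$} if $\xi,\eta$ are unit vectors with $Q_u\xi=\lambda\xi$ and $Q_u\eta=\mu\eta$. The modular group of $h$ multiplies such a coefficient by $(\lambda\mu)^{it}$.

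\subsection{$L^p$-spaces and twisted Fourier transforms}

The spaces $L^p(\g)$ are defined by complex interpolation through the embedding $f\mapsto h(\,\cdot\,f)$ of $L^\infty(\g)$ into its predual. In particular, $\norm{af}_p\le\norm a_\infty\norm f_p$ and $\norm f_2^2=h(f^*f)$. These norms do not change on passing to a subalgebra with an $h$-preserving conditional expectation. Examples are the centralizer of $h$ and the algebra generated by the coefficients of a family of representations.

For $\varphi\in L^1(\g)$ we put $\widehat\varphi(\alpha)=(\id\otimes\varphi)((u^\alpha)^*)$. For $f\in\Pol(\g)$,
\[
f=\sum_\alpha d_\alpha(\Tr\otimes\id)\big((\widehat f(\alpha)Q_\alpha\otimes1)u^\alpha\big),\qquad
\norm{\widehat f}_p^p=\sum_\alpha d_\alpha\norm{\widehat f(\alpha)Q_\alpha^{1/p}}_{S^p}^p .
\]
The spaces $\ell^p(\widehat\g)$ with these norms form a complex interpolation scale. We have $\norm{\widehat f}_2=\norm f_2$, and the singular value decomposition gives
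\begin{equation}\label{eq-A}
\norm{\widehat f}_1=\inf\{\norm\xi\norm\eta:f=u_{\xi,\eta}\text{ for some representation }u\}\ge\norm f_\infty .
\end{equation}

We recall three results.

\begin{proposition}[{\cite[Theorem 3.6, Proposition 4.2, Lemma 3.2]{You25}}]\label{prop-youn}
Let $1\le p<2$.
\begin{enumerate}
\item $[0,1]\subseteq I(\g,1)\subseteq I(\g,p)$.
\item $x\in I(\g,p)$ if and only if there is a constant $C$ with $\norm f_{p'}\le C\norm{\F^{(x)}_{p'}(f)}_p$ for all $f\in\Pol(\g)$.
\item If $f$ is a coefficient of type $(\lambda,\mu)$ of an irreducible representation $u$, then
$\norm{\F^{(x)}_{p'}(f)}_p=(d_u\lambda^{1-x}\mu^x)^{\frac1p-\frac12}\norm f_2$.
\end{enumerate}
\end{proposition}

At $p=1$, boundedness is a statement about single coefficients.

\begin{lemma}\label{lem-one}
We have
\begin{equation}\label{eq-one}
\norm{\F^{(x)}_1}=\norm{\F^{(1-x)}_1}=\sup\big\{\norm{u_{Q_u^{x/2}\xi,\,Q_u^{-x/2}\eta}}_\infty:\norm\xi=\norm\eta=1\big\},
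\end{equation}
where $u$ runs over all irreducible representations, or equivalently over all representations. Consequently, $I(\g,1)=[0,1]$ if there are coefficients $z_k$ of type $(\lambda_k,\mu_k)$ with $(\mu_k/\lambda_k)^\varepsilon\norm{z_k}_\infty\to\infty$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
For irreducible $u$, the formula for $\norm{\F_1^{(x)}}$ follows from $\la\eta,\widehat\varphi(\alpha)\xi\ra=\varphi((u^\alpha_{\xi,\eta})^*)$. By Cauchy-Schwarz, direct sums do not increase the supremum. If $Q_u=\operatorname{diag}(\lambda_i)$, then $(\lambda_i^{1/2}u_{ij}^*\lambda_j^{-1/2})_{i,j}$ is the conjugate representation, with modular matrix $Q_u^{-1}$. Hence taking adjoints exchanges the suprema for $x$ and $1-x$. The sequence $(z_k)$ excludes all $x<0$, and therefore all $x>1$.
\end{proof}

\section{The exact range for free orthogonal quantum groups}\label{sec-free}

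Let $F\in GL_N(\Comp)$ be non-unitary with $F\overline F=\pm1$. Let $u$ be the fundamental representation of $O_F^+$ on $H=\Comp^N$, and put $Q=Q_u$. Define $\rho>1$ and $0<q<1$ by
\[
\rho=\norm Q=\norm{Q^{-1}}=\norm F^2,\qquad q+q^{-1}=d_1 .
\]
Then \eqref{eq-kappa} reads $q\rho^\kappa=1$. Both $\rho$ and $\rho^{-1}$ are eigenvalues of $Q$, so $\kappa=1$ if $N=2$ and $\kappa>1$ if $N\ge3$. In this section, the constants implicit in $\lesssim$ and $\sim$ depend only on $F$.

The vector $R=\sum_ie_i\otimes Fe_i$ is invariant. The antilinear map $J\eta=(\eta^*\otimes1)R=F\bar\eta$ satisfies
\begin{equation}\label{eq-J}
J^2=\pm1,\quad JQ=Q^{-1}J,\quad\norm{J\eta}=\norm{Q^{1/2}\eta},\quad u_{\xi,\eta}^*=u_{JQ^{-1}\xi,J\eta}.
\end{equation}
By \cite{Ban96}, the irreducible representations $u^k$, $k\ge0$, act on the spaces $H_k\subseteq H^{\otimes k}$ of vectors annihilated by $R^*$ on each pair of adjacent legs. Let $\Pi_k$ be the projection onto $H_k$. We have $Q_k=Q^{\otimes k}|_{H_k}$ and $d_k=[k+1]\sim q^{-k}$, where $[j]=(q^{-j}-q^j)/(q^{-1}-q)$.

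Let $R_l\in H^{\otimes l}\otimes H^{\otimes l}$ consist of $l$ nested copies of $R$. For $\eta\in H_k$, $0\le l\le\min\{k,n\}$ and $m=k+n-2l$, define
\[
L_l(\eta):H_n\to H_m,\qquad L_l(\eta)\zeta=\Pi_m(1^{\otimes(k-l)}\otimes R_l^*\otimes1^{\otimes(n-l)})(\eta\otimes\zeta).
\]
The theta-net formula (\cite{KL94}; see also \cite{Ver07,BC18}) says that the maps $\eta\otimes\zeta\mapsto\gamma(k,n,l)^{1/2}L_l(\eta)\zeta$ are the components of a unitary intertwiner $H_k\otimes H_n\to\bigoplus_lH_{k+n-2l}$, where
\begin{equation}\label{eq-gamma}
\gamma(k,n,l)=\frac{[k]!\,[n]!\,[m+1]!}{[l]!\,[k-l]!\,[n-l]!\,[m+l+1]!}\sim q^l .
\end{equation}
The last estimate follows from $[j]!\sim q^{-j(j-1)/2}(1-q^2)^{-j}$. In particular,
\begin{equation}\label{eq-product}
u^k_{\xi,\eta}u^n_{\xi',\eta'}=\sum_l\gamma(k,n,l)\,u^{k+n-2l}_{L_l(\xi)\xi',\,L_l(\eta)\eta'} .
\end{equation}

\subsection{Boundedness for $|2x-1|<\kappa$}

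By \eqref{eq-schur}, the map $u^n_{\xi,\eta}\mapsto d_n^{-1/2}\,\overline{Q_n^{-1/2}\xi}\otimes\eta$ identifies $L^2(O_F^+)$ with $\bigoplus_n\overline{H_n}\otimes H_n$. In this picture, \eqref{eq-product} says that left multiplication by $u^k_{\xi,\eta}$ is
\begin{equation}\label{eq-mult}
\sum_{l=0}^k\Big(\overline{L_l(Q_k^{-1/2}\xi)}\otimes L_l(\eta)\Big)\Gamma_l,\qquad\norm{\Gamma_l}\lesssim q^{k/2}.
\end{equation}
Here $\Gamma_l$ acts on the $n$-th summand as the scalar $\gamma(k,n,l)(d_n/d_{k+n-2l})^{1/2}$ if $n\ge l$, and as $0$ otherwise.

\begin{proposition}\label{prop-upper}
For all $x\in\re$, $k\ge0$ and unit vectors $\xi,\eta\in H_k$, we have
\[
\norm{u^k_{Q_k^{x/2}\xi,\,Q_k^{-x/2}\eta}}_\infty\lesssim(k+1)\big(q\rho^{|x|+|1-x|}\big)^{k/2}.
\]
\end{proposition}

\begin{proof}
Write $\zeta\in H_k$ as $\sum_a\epsilon_a\otimes\zeta_a$, with $(\epsilon_a)$ an orthonormal basis of $H^{\otimes(k-l)}$. By \eqref{eq-J}, the functional $R_l^*(\zeta_a\otimes\cdot\,)$ has norm $\norm{(Q^{1/2})^{\otimes l}\zeta_a}$. Hence
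$\norm{L_l(\zeta)}\le\norm{(1\otimes(Q^{1/2})^{\otimes l})\zeta}$.
Estimating each tensor leg by $\norm{Q^s}=\rho^{|s|}$, we get
\begin{align*}
\norm{L_l(Q_k^{(x-1)/2}\xi)}&\le\rho^{((k-l)|1-x|+l|x|)/2},\\
\norm{L_l(Q_k^{-x/2}\eta)}&\le\rho^{((k-l)|x|+l|1-x|)/2}.
\end{align*}
The product of these bounds is $\rho^{k(|x|+|1-x|)/2}$ for every $l$, so \eqref{eq-mult} gives the result.
\end{proof}

\subsection{Unboundedness for $|2x-1|\ge\kappa$}

Choose a unit vector $e$ with $Qe=\rho e$, and put $e'=\rho^{-1/2}Je$. Then $e'$ is a unit vector orthogonal to $e$, with $Qe'=\rho^{-1}e'$ and $Je'=\pm\rho^{-1/2}e$. Let
\[
c=u_{e,e'},\qquad\text{so that}\qquad c^*=\pm\rho^{-1}u_{e',e}.
\]
Since $e^{\otimes k},e'^{\otimes k}\in H_k$, the power $c^k$ is a coefficient of $u^k$ of type $(\rho^k,\rho^{-k})$. In particular, $\norm{c^k}_2\sim(q/\rho)^{k/2}$. Moreover, $c$ lies in the centralizer of $h$, so $\norm{c^k}_s=\norm{c^{*k}}_s=h(|c^k|^s)^{1/s}$.

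The next lemma shows that $c$ behaves like a circular element when $N\ge3$. Its first estimate is an analogue of the strong Haagerup inequality of Kemp and Speicher \cite{KS07}.

\begin{lemma}\label{lem-circular}
Let $N\ge3$. For $k\ge1$, we have
\[
\norm{c^k}_\infty\lesssim k^{1/2}\norm{c^k}_2,\qquad\norm{c^k}_4\gtrsim k^{1/4}\norm{c^k}_2 .
\]
Consequently, $\norm{c^k}_s/\norm{c^k}_2\to\infty$ for every $2<s\le\infty$.
\end{lemma}

\begin{proof}
Regard $\bigoplus_n\overline{H_n}\otimes H_n$ as a subspace of the full Fock space over $\overline H\otimes H$, and extend $\Gamma_l$ by the same scalar in each degree. Let $A$ and $B$ be the left creation operators of $\bar e\otimes e'$ and $\overline{e'}\otimes e$. They are isometries with $A^*B=0$. By \eqref{eq-mult}, $c^k$ is a compression of
\[
\rho^{-k/2}\sum_{l=0}^k(\pm1)^lA^{k-l}B^{*l}\Gamma_l=\rho^{-k/2}\sum_{l=0}^k(\pm1)^l(X_l+Y_l),
\]
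where $X_l=A^{k-l}BB^*B^{*l}\Gamma_l$ and $Y_l=A^{k-l}(1-BB^*)B^{*l}\Gamma_l$. The isometries $A^jB$ have pairwise orthogonal ranges, so $X_l^*X_{l'}=0$ for $l\ne l'$. The projections $B^l(1-BB^*)B^{*l}$ are pairwise orthogonal and preserve degrees, so $Y_lY_{l'}^*=0$ for $l\ne l'$. Thus $\norm{c^k}_\infty\le2\sqrt{k+1}\,\rho^{-k/2}\max_l\norm{\Gamma_l}$, which is the first estimate.

For the second, put $\zeta_j=\Pi_{2j}(e^{\otimes j}\otimes e'^{\otimes j})$ and $\zeta_j'=\Pi_{2j}(e'^{\otimes j}\otimes e^{\otimes j})$. These vectors are fixed by $Q_{2j}$, and
\[
L_l(e^{\otimes k})e'^{\otimes k}=\rho^{l/2}\zeta_{k-l},\qquad L_l(e'^{\otimes k})e^{\otimes k}=\pm\rho^{-l/2}\zeta'_{k-l}.
\]
By \eqref{eq-schur}, \eqref{eq-gamma} and \eqref{eq-product},
\[
\norm{c^k}_4^4=\norm{c^kc^{*k}}_2^2=\rho^{-2k}\sum_{j=0}^k\frac{\gamma(k,k,k-j)^2}{d_{2j}}\norm{\zeta_j}^2\norm{\zeta_j'}^2
\sim\norm{c^k}_2^4\sum_{j=0}^k\norm{\zeta_j}^2\norm{\zeta'_j}^2 .
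\]
It remains to bound $\norm{\zeta_j}$ and $\norm{\zeta_j'}$ from below. Both sequences are non-increasing, because $\Pi_{2j+2}\le1\otimes\Pi_{2j}\otimes1$. Decomposing the unit vector $e^{\otimes k}\otimes e'^{\otimes k}\in H_k\otimes H_k$ gives
\[
1=\sum_{l=0}^k\gamma(k,k,l)\rho^l\norm{\zeta_{k-l}}^2\lesssim\sum_{l=0}^k(q\rho)^l\norm{\zeta_{k-l}}^2 .
\]
Since $N\ge3$, we have $q\rho<1$, and dominated convergence yields $\lim_j\norm{\zeta_j}>0$. The same argument with $q/\rho$ in place of $q\rho$ applies to $\zeta_j'$.

Finally, for $2<s\le4$, the inequality $\norm{c^k}_4^4\le\norm{c^k}_s^s\norm{c^k}_\infty^{4-s}$ gives $\norm{c^k}_s\gtrsim k^{\frac12-\frac1s}\norm{c^k}_2$. For $s>4$, use $\norm{c^k}_s\ge\norm{c^k}_4$.
\end{proof}

\begin{theorem}\label{thm-free}
Let $O_F^+$ be of non-Kac type and let $1\le p<2$. Then
\[
I(O_F^+,p)=\begin{cases}[0,1],&N=2,\\ \{x\in\re:|2x-1|<\kappa\},&N\ge3.\end{cases}
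\]
\end{theorem}

\begin{proof}
Let $x\notin[0,1]$ with $|2x-1|<\kappa$. Then $q\rho^{|x|+|1-x|}=q\rho^{|2x-1|}<1$, so $x\in I(O_F^+,1)$ by Proposition \ref{prop-upper} and \eqref{eq-one}. Proposition \ref{prop-youn} (1) now gives the inclusion $\supseteq$.

Conversely, let $x\in I(O_F^+,p)$. Apply Proposition \ref{prop-youn} (2) and (3) to $c^k$ if $x\ge\frac12$, and to $(u_{e',e})^k$ if $x<\frac12$. In both cases,
\[
1\le\frac{\norm{c^k}_{p'}}{\norm{c^k}_2}\le C\big(d_k\rho^{-k|2x-1|}\big)^{\frac1p-\frac12}\le C'\rho^{k(\kappa-|2x-1|)(\frac1p-\frac12)}.
\]
Hence $|2x-1|\le\kappa$. If $N\ge3$, Lemma \ref{lem-circular} excludes equality.
\end{proof}

The case $N=2$ was known from \cite{You25}. Since $O_F^+$ is coamenable exactly when $N=2$, we obtain the following.

\begin{corollary}
Let $1\le p<2$. A non-Kac free orthogonal quantum group is coamenable if and only if $I(O_F^+,p)=[0,1]$, if and only if $I(O_F^+,p)$ is closed.
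\end{corollary}

\section{A Hausdorff-Young inequality for odd functions on $SU(2)$}\label{sec-odd}

Throughout this section, $p=\frac43$. We fix a von Neumann algebra $\M$ with a faithful normal tracial state $\tau$ and put $Y=L^p(\M)$. We identify $SU(2)$ with the unit quaternions, and call a function {\it odd} if $\phi(-g)=-\phi(g)$. Haar measures are normalized.

We need a gain in the Hausdorff-Young inequality that multiplies over many copies of $SU(2)$, even in the presence of a noncommutative tensor factor. The first lemma says that near-extremizers on the circle are close to characters. For scalar functions this phenomenon is known \cite{Fou77,ET12}. The use of an even exponent and of subgroups follows the approach of \cite{Fou77,KR78}.

For a trigonometric polynomial $\phi(s)=\sum_k\phi_ke^{iks}$ with values in $Y$, put
\begin{equation}\label{eq-nu}
\nu=\norm\phi_{L^p(\mathbb T;Y)},\qquad m=\Big(\sum_k\norm{\phi_k}^4\Big)^{1/4},\qquad\mu=\max_k\norm{\phi_k}.
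\end{equation}

\begin{lemma}\label{lem-circle}
If $\phi\neq0$, then $(m/\nu)^{16}\le1-\frac19\big(1-(\mu/m)^8\big)^2$.
\end{lemma}

\begin{proof}
Let $w_k=\norm{\phi_k}^4/m^4$, a probability distribution on $\mathbb Z$. Choose $x_k\in L^4(\M)$ with $\norm{x_k}_4=w_k^{3/4}$ and $\tau(\phi_kx_k)=mw_k$. By H\"older's inequality,
$m\le\nu\norm{\sum_kx_ke^{-iks}}_{L^4(\mathbb T;L^4(\M))}$.

On $\Sigma=\{(k_1,\dots,k_4):k_1+k_3=k_2+k_4\}$, consider the probability measures $P_i=\prod_{j\ne i}w_{k_j}$. Let $\delta$ be the total variation distance between $P_1$ and $P_4$. Expanding the fourth power and using H\"older and Cauchy-Schwarz,
\[
(m/\nu)^4\le\sum_\Sigma(P_1P_2P_3P_4)^{1/4}\le\Big(\sum_\Sigma\sqrt{P_1P_4}\Big)^{1/2}\le(1-\delta^2)^{1/4}.
\]
Let $a$ and $b$ be the probabilities that three independent samples from $w$ take exactly three and exactly two values, respectively. The event $(k_1-k_2)(k_3-k_2)>0$ has $P_4$-probability $(2a+b)/3$. On $\Sigma$ it says that $k_3$ lies strictly between $k_2$ and $k_4$, so its $P_1$-probability is $a/3$. Therefore
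\[
3\delta\ge a+b=1-\sum_kw_k^3\ge1-(\mu/m)^8.\qedhere
\]
\end{proof}

An odd function on $SU(2)$ cannot be close to a character on most great circles. For a polynomial $\phi:SU(2)\to Y$, a unit imaginary quaternion $\uu$ and $g\in SU(2)$, let $\nu(\uu,g)$, $m(\uu,g)$ and $\mu(\uu,g)$ be the quantities \eqref{eq-nu} for $s\mapsto\phi(e^{s\uu}g)$. Let $\mathbb E$ denote the uniform average over $(\uu,g)$.

\begin{lemma}\label{lem-sphere}
There is an absolute constant $0<\theta<1$ such that $\mathbb E\,m^p\le\theta^p\norm\phi^p_{L^p(SU(2);Y)}$ for every odd polynomial $\phi:SU(2)\to Y$.
\end{lemma}

\begin{proof}
For $a,b\in Y$, put $M(a,b)=\frac12\max_\pm\norm{a\pm ib}$ and $\epsilon(a,b)=\min_\pm\norm{a\pm ib}$. We first claim that
\begin{equation}\label{eq-triple}
\sum_{1\le j<k\le3}M(a_j,a_k)^p\le c_0\sum_{j=1}^3\norm{a_j}^p,\qquad c_0=1-10^{-4}.
\end{equation}
Assume that $\sum_j\norm{a_j}^p=1$ and that $\norm{a_1}\ge3^{-3/4}$. With $A_{jk}=\frac12(\norm{a_j}^p+\norm{a_k}^p)\le\frac12$, the Clarkson-McCarthy inequality (see \cite{PX03}) reads
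\[
M(a_j,a_k)^4+\big(\epsilon(a_j,a_k)/2\big)^4\le A_{jk}^3 .
\]
A product of three numbers $\pm i$ is again $\pm i$. So the triangle inequality gives
\[
\sqrt2\norm{a_1}\le\epsilon(a_1,a_2)+\epsilon(a_2,a_3)+\epsilon(a_3,a_1),
\]
and some pair has $\epsilon(a_j,a_k)\ge\frac15$. For this pair, $M(a_j,a_k)^p\le(A_{jk}^3-10^{-4})^{1/3}\le A_{jk}-10^{-4}$. For the other pairs, $M(a_j,a_k)^p\le A_{jk}$. This proves \eqref{eq-triple}.

Now normalize $\mathbb E\,\nu^p=\norm\phi^p=1$. The even Fourier coefficients of $s\mapsto\phi(e^{s\uu}g)$ vanish. For odd $k$, shifting $s$ by $\pi/2$ shows that the $k$-th coefficient equals
\[
\int_{\mathbb T}e^{-iks}\,\frac{\phi(e^{s\uu}g)+i^{-k}\phi(\uu e^{s\uu}g)}2\,ds .
\]
Hence $\mathbb E\,\mu^p\le\mathbb E\,M(\phi(g),\phi(\uu g))^p$. The pair $(g,\uu g)$ is a uniformly distributed orthonormal pair in $\re^4$. Averaging \eqref{eq-triple} over the values of $\phi$ on orthonormal triples, we obtain $\mathbb E\,\mu^p\le c_0$.

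By Lemma \ref{lem-circle}, we always have $m\le\nu$, and there is an absolute $\delta_0\in(0,1)$ such that $\mu^p\ge\sqrt{c_0}\,\nu^p$ on the set $\{m>(1-\delta_0)\nu\}$. This set therefore contributes at most $\sqrt{c_0}$ to $\mathbb E\,\nu^p$, and
\[
\mathbb E\,m^p\le\sqrt{c_0}+(1-\sqrt{c_0})(1-\delta_0)^p=:\theta^p<1.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-odd}
Let $L$ be a compact group, and let $T:\Pol(L)\to\M$ be a linear map with $\norm{T\psi}_4\le\norm{\widehat\psi}_{4/3}$ for all $\psi$. If $f\in\Pol(SU(2)^n\times L)$ is odd in each of the first $n$ variables, then
\[
\norm{(\id\otimes T)f}_{L^4(SU(2)^n;L^4(\M))}\le\theta^n\norm{\widehat f}_{4/3}.
\]
\end{theorem}

\begin{proof}
First let $n=1$, and view $f$ as a function on $SU(2)$ with values in $\Pol(L)$. Since $g\mapsto Tf(g)$ is odd, it suffices to pair it with an odd polynomial $\phi:SU(2)\to Y$ of $L^p$-norm one. By Lemma \ref{lem-sphere}, we can fix $\uu$ with $\int m(\uu,g)^p\,dg\le\theta^p$.

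Let $f_k(g)\in\Pol(L)$ and $\phi_k(g)\in Y$ be the Fourier coefficients of $s\mapsto f(e^{s\uu}g)$ and $s\mapsto\phi(e^{s\uu}g)$. By \eqref{eq-A}, translating and restricting to a closed subgroup does not increase the $\ell^1$-norm of the Fourier transform. Applying this to $\mathbb T\times L$, and using Plancherel's theorem, we get
\[
\sup_g\sum_k\norm{\widehat{f_k(g)}}_1\le\norm{\widehat f}_1,\qquad\int\sum_k\norm{\widehat{f_k(g)}}_2^2\,dg=\norm{\widehat f}_2^2 .
\]
By interpolation, the function $b(g)=(\sum_k\norm{\widehat{f_k(g)}}_p^p)^{1/p}$ satisfies $\norm b_{4}\le\norm{\widehat f}_p$. Invariance of Haar measure and H\"older's inequality give
\[
\Big|\int\tau(\phi(g)Tf(g))\,dg\Big|=\Big|\int\sum_k\tau(\phi_{-k}(g)Tf_k(g))\,dg\Big|\le\int m(\uu,g)b(g)\,dg\le\theta\norm{\widehat f}_p .
\]

Taking the odd part $\psi_{\rm odd}$ in the $SU(2)$-variable only deletes Fourier coefficients. So the map $\psi\mapsto\theta^{-1}(\id\otimes T)\psi_{\rm odd}$ satisfies the hypothesis of the theorem, for the group $SU(2)\times L$ and the algebra $L^\infty(SU(2))\overline\otimes\M$. The general case follows by induction.
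\end{proof}

\section{Coamenable quantum groups with a larger range}\label{sec-tree}

\subsection{A fiber functor associated with a tree}

Let $\Oo=\mathbb F_4[[t]]$, and let $X$ be the Bruhat-Tits tree of $G=PGL_2(\mathbb F_4((t)))$ \cite{Ser80}. Its vertices are the balls $b+t^n\Oo$ in $\mathbb F_4((t))$, and we put $\hgt(b+t^n\Oo)=n$. A vertex of height $n$ has four neighbors of height $n+1$ and one of height $n-1$. The group $G$ is transitive on the ordered pairs of vertices at any given distance. The stabilizer of $o=\Oo$ is $K=PGL_2(\Oo)$. The non-unimodular subgroup
\[
P=\{z\mapsto t^nz+b:n\in\mathbb Z,\ b\in\mathbb F_4((t))\}
\]
is transitive on vertices, and $P\cap K$ is the translation group $\Oo$.

Suppose that a locally compact group $L$ acts on $X$, transitively on vertices and with compact open stabilizers. Following \cite{AV16}, let $\C(L)$ be the following $C^*$-tensor category. An object is a family $V=(V_{vw})_{v,w\in X}$ of finite dimensional Hilbert spaces, zero when $v$ and $w$ are far apart. It carries an action of $L$ by unitaries $g:V_{vw}\to V_{gv,gw}$, continuous on stabilizers. Morphisms are equivariant families of linear maps, and
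\[
(V\otimes V')_{vw}=\bigoplus_yV_{vy}\otimes V'_{yw},\qquad\overline V_{vw}=\overline{V_{wv}}.
\]
The unit object is $\Comp$ on the diagonal. Let $R_V:\mathbf 1\to V\otimes\overline V$ be given at $(v,v)$ by $\sum_{w,a}\epsilon_a^w\otimes\overline{\epsilon_a^w}$, where $(\epsilon^w_a)_a$ is an orthonormal basis of $V_{vw}$. Then $R_V$ and $R_{\overline V}$ solve the conjugate equations. So $\C(L)$ is rigid, and a simple object has quantum dimension
\begin{equation}\label{eq-dim}
d_V=\norm{R_V}\norm{R_{\overline V}},\qquad\text{where }\norm{R_V}^2=\sum_w\dim V_{ow}.
\end{equation}
A simple object is supported on pairs at a single distance, which we call its {\it radius}.

We use the standard principle that a module category with a single simple object yields a fiber functor \cite{Ost03}. The module is built from the spin chain $\A=\bigotimes_{i\in\mathbb Z}M_2(\Comp)$. A subscript such as $\A_{<n}$ indicates the subalgebra on the corresponding sites, and $L^2$-spaces are taken with respect to the trace.

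Identify the additive group $\mathbb F_4$ with $\mathbb F_2^2$, and put
\[
W(a,a')=\begin{pmatrix}0&1\\1&0\end{pmatrix}^{a}\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{a'}.
\]
The group $P$ acts on $\A$: translation by $\sum_ib_it^i$ acts by $\bigotimes_i\operatorname{Ad}W(b_i)$, and multiplication by $t$ acts by the shift $i\mapsto i+1$. For each character $\chi$ of $\Oo$, exactly one finite string $W_\chi=\bigotimes_{i\ge0}W(c_i)$ satisfies $b(W_\chi)=\chi(b)W_\chi$ for all $b\in\Oo$. These unitaries form an orthonormal basis of $L^2(\A_{\ge0})$, and
\[
W_\chi W_{\chi'}=\sigma(\chi,\chi')W_{\chi\chi'},\qquad\sigma(\chi,\chi')=\pm1.
\]

\begin{proposition}\label{prop-fiber}
There is a unitary fiber functor $\Phi$ on $\C(P)$ with
\begin{equation}\label{eq-fiber}
\dim\Phi(V)=\sum_w2^{-\hgt(w)}\dim V_{ow}.
\end{equation}
For objects supported on the diagonal, $\Phi(V)=V_{oo}$ naturally. On $\Oo$-eigenvectors $\xi,\xi'$ with characters $\chi,\chi'$, the tensor structure is $\xi\otimes\xi'\mapsto\sigma(\chi,\chi')\,\xi\otimes\xi'$.
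\end{proposition}

\begin{proof}
Consider families $\N=(\N_v)_{v\in X}$ of unital Hilbert space representations of $\A$. We require an action of $P$ by unitaries $g:\N_v\to\N_{gv}$, continuous on stabilizers, with $ga=g(a)g$ for $a\in\A$. These families form a module category over $\C(P)$, with $(V\otimes\N)_v=\bigoplus_wV_{vw}\otimes\N_w$.

Since $P$ is transitive, $\N\mapsto\N_o$ is an equivalence onto the covariant representations of $(\A,\Oo)$. The $\chi$-eigenspace of such a representation is $W_\chi\N_o^\Oo$, where $\N_o^\Oo$ is the space of fixed vectors. Hence $\N_o\cong\N_o^\Oo\otimes L^2(\A_{\ge0})$, and $\N\mapsto\N_o^\Oo$ is an equivalence onto the representations of $\A_{<0}$.

Fix a unit vector in $\Comp^2$, and let $\mathcal H_{<n}=\bigotimes_{i<n}\Comp^2$ be the infinite tensor product along it. Let $\N$ be the simple object with $\N_o^\Oo=\mathcal H_{<0}$. For $w=b+t^n\Oo$, we have
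\[
\N_w\cong\mathcal H_{<n}\otimes L^2(\A_{\ge n})
\]
as a covariant representation of $(\A,t^n\Oo)$. Indeed, $b$ has only finitely many nonzero coefficients below $n$, so it acts on $\A_{<n}$ by an inner automorphism.

Put $n_+=\max\{n,0\}$. The $\Oo$-orbit of $w$ has $4^{n_+}$ elements and stabilizer $t^{n_+}\Oo$. This stabilizer acts on $L^2(\A_{\ge n_+})$ by its regular representation. So the orbit contributes to $(V\otimes\N)_o^\Oo$ the $\A_{<0}$-module
\[
(V_{ow}\otimes\N_w)^{t^{n_+}\Oo}\cong\Comp^{\dim V_{ow}}\otimes\mathcal H_{<n}\otimes L^2(\A_{[n,n_+)}).
\]
This is a multiple of $\mathcal H_{<0}$, with multiplicity $2^{|n|}\dim V_{ow}=4^{n_+}2^{-n}\dim V_{ow}$. Therefore $V\otimes\N$ is a multiple of $\N$, with multiplicity \eqref{eq-fiber}.

Define $\Phi(V)=\operatorname{Hom}(\N,V\otimes\N)$, with inner product $\la S,S'\ra=S^*S'$. The maps
\[
\Phi(V)\otimes\Phi(V')\to\Phi(V\otimes V'),\qquad S\otimes S'\mapsto(1_V\otimes S')S
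\]
are natural, associative and isometric. They are onto, because the ranges of the images of an orthonormal product basis fill $V\otimes V'\otimes\N$. Thus $\Phi$ is a unitary fiber functor.

If $V$ is diagonal and $\xi\in V_{oo}$ has character $\chi$, identify $\xi$ with the morphism $\zeta\otimes a\mapsto\xi\otimes\zeta\otimes aW_\chi$ on $\N_o$. It is equivariant since $\chi^2=1$. Composing two such morphisms gives the last assertion.
\end{proof}

\subsection{The quantum groups $\g_r$}

Fix an integer $r\ge0$, and put
\[
\Lambda=\prod_{\text{edges of }X}SU(2)^r,\qquad\widetilde G=\Lambda\rtimes G,\qquad\widetilde K=\Lambda\rtimes K.
\]
Here edges are unoriented, $G$ permutes the factors, and $\Lambda$ acts trivially on $X$. Restriction to $P$ followed by $\Phi$ is a unitary fiber functor on $\C(\widetilde G)$. By Tannaka-Krein duality \cite[Theorem 2.3.2]{NT13}, it defines a compact quantum group $\widetilde\g_r$ with representation category $\C(\widetilde G)$. We write $u^V$ for the representation on $\Phi(V)$.

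Let $U_{vw}=(\Comp^2)^{\otimes r}$ if $v,w$ are adjacent, and $U_{vw}=0$ otherwise. The group $\Lambda$ acts on $U_{vw}$ through the factor $SU(2)^r$ at the edge $\{v,w\}$, and $G$ acts by the identity maps. The object $U$ is simple and self-conjugate. We define $\g_r$ to be the compact matrix quantum group generated by the coefficients of $u^U$.

A walk from $v$ to $w$ crosses an edge an odd number of times exactly when the edge lies on the geodesic $[v,w]$. Hence every representation $V$ of $\g_r$ has the following property.
\begin{itemize}
\item[(P)] The element $-1$ of a copy of $SU(2)$ at an edge acts on $V_{vw}$ as $-1$ if the edge lies on $[v,w]$, and as $1$ otherwise.
\end{itemize}

\begin{proposition}\label{prop-coamenable}
The quantum group $\g_r$ is coamenable and of non-Kac type.
\end{proposition}

\begin{proof}
By \eqref{eq-dim} and \eqref{eq-fiber}, $d_U=5\cdot2^r$ and $n_U=(4\cdot\frac12+2)2^r=4\cdot2^r$. So $\g_r$ is of non-Kac type.

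By the Kesten criterion \cite{Ban99}, $\g_r$ is coamenable if $n_U$ lies in the spectrum of the self-adjoint character $\chi_U\in L^\infty(\g_r)$. The odd moments of $\chi_U$ vanish and $\norm{\chi_U}\le n_U$, so it suffices to prove $\norm{\chi_U}\ge n_U$.

Fix a ball $B\subseteq X$ centered at $o$, with adjacency matrix $A_B$. Let $M=\bigoplus_{v,w\in B}U_{vw}$, a finite dimensional representation of $\widetilde K$. The closed walks of length $k$ at $o$ that stay in $B$ span a subrepresentation $M_k$ of both $(U^{\otimes k})_{oo}$ and $M^{\otimes k}$. Write $M_k=\bigoplus_\pi m_\pi\pi$ with $m_\pi\ge1$. The image of $\widetilde K$ in $B(M)^{\otimes k}$ consists of symmetric tensors, so $\sum_\pi(\dim\pi)^2\le(k+1)^{(\dim M)^2}$. By Cauchy-Schwarz,
\[
h(\chi_U^{2k})=\dim\End(U^{\otimes k})\ge\sum_\pi m_\pi^2\ge\frac{(\dim M_k)^2}{(k+1)^{(\dim M)^2}}.
\]
Since $\dim M_k=2^{rk}(A_B^k)_{oo}$, the Perron-Frobenius theorem gives $\norm{\chi_U}\ge2^r\norm{A_B}$. As $B$ increases, $\norm{A_B}$ tends to the norm of the adjacency operator of the $5$-regular tree, which is $2\sqrt4=4$ \cite{Kes59}.
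\end{proof}

\subsection{Boundedness for $1<p<2$}

We shall move the problem from radius $n$ to radius $0$, where we deal with functions on the compact group $\widetilde K$. This costs a factor $C^n$ with $C$ independent of $r$, while Theorem \ref{thm-odd} gains $\theta^{rn}$.

Let $L$ be a compact group with continuous homomorphisms $\beta,\beta':t^n\Oo\to L$. Each $\phi\in\Pol(L)$ is a finite sum of components satisfying
\[
\phi_{\chi,\psi}(\beta(b)y\beta'(b'))=\chi(b)\psi(b')\phi_{\chi,\psi}(y).
\]
Extend the characters $\chi,\psi$ of $t^n\Oo$ trivially on the first $n$ coordinates of $\Oo$, and define the {\it twisting map}
\[
T\phi=\sum_{\chi,\psi}W_\chi\otimes W_\psi\otimes\phi_{\chi,\psi}\in\A\otimes\A\otimes C(L).
\]
We equip the target with the product trace, so that $T$ is an $L^2$-isometry. Applied entrywise to a unitary representation $\pi$, it gives the unitary
\begin{equation}\label{eq-unitary}
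\Big(\sum_\chi p_\chi\otimes W_\chi\otimes1\Big)\,\pi\,\Big(\sum_\psi p'_\psi\otimes1\otimes W_\psi\Big),
\end{equation}
where $p_\chi$ and $p'_\psi$ are the spectral projections of $\pi\circ\beta$ and $\pi\circ\beta'$. Hence $\norm{T\phi}_\infty\le\norm{\widehat\phi}_1$ by \eqref{eq-A}, and interpolation gives
\begin{equation}\label{eq-T}
\norm{T\phi}_4\le\norm{\widehat\phi}_{4/3}.
\end{equation}
We write $\iota_n$ for the twisting map when $L=\widetilde K$ and $\beta,\beta'$ are the inclusion of $t^n\Oo$.

The diagonal objects of $\C(\widetilde G)$ are the representations of $\widetilde K$, and they have $Q=1$ by \eqref{eq-dim} and \eqref{eq-fiber}. We identify the span of their coefficients in $\Pol(\widetilde\g_r)$ with the vector space $\Pol(\widetilde K)$. This preserves Fourier coefficients. By the last assertion of Proposition \ref{prop-fiber}, $\iota_0$ is multiplicative for the product of $\Pol(\widetilde\g_r)$. It preserves adjoints because \eqref{eq-unitary} is unitary, and it carries $h$ to the product trace. Therefore
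\begin{equation}\label{eq-iota}
\norm\phi_{L^4(\widetilde\g_r)}=\norm{\iota_0(\phi)}_4,\qquad\phi\in\Pol(\widetilde K).
\end{equation}

Let $Z\subseteq\Lambda$ be the product of all the centers $\{\pm1\}$. For a vertex $w$, let $\omega_w(z)$ be the product of the coordinates of $z\in Z$ at the edges of $[o,w]$, and put
\[
\mathcal P_w=\{\phi\in\Pol(\widetilde K):\phi(zy)=\omega_w(z)\phi(y)\text{ for all }z\in Z,\ y\in\widetilde K\}.
\]
Let $\mathcal P_n$ be the sum of the spaces $\mathcal P_w$ over the vertices at distance $n$ from $o$. It is invariant under left and right translations.

\begin{lemma}\label{lem-zero}
For $r,n\ge1$ and $\phi\in\mathcal P_n$, we have $\norm\phi_{L^4(\widetilde\g_r)}\le(240\,\theta^r)^n\norm{\widehat\phi}_{4/3}$.
\end{lemma}

\begin{proof}
First let $\phi\in\mathcal P_w$, with $w$ at distance $n$ from $o$. We claim that
\begin{equation}\label{eq-claim}
\norm{\iota_n(\phi)}_4\le(3\theta^r)^n\norm{\widehat\phi}_{4/3}.
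\end{equation}
The kernel $K_n$ of $K\to PGL_2(\Oo/t^n\Oo)$ is normal, has index $j\le64^n$, contains $t^n\Oo$, and fixes the ball of radius $n$ pointwise. Thus
\[
\Lambda\rtimes K_n=SU(2)^{rn}\times L,
\]
where the first factor consists of the copies of $SU(2)$ along $[o,w]$, and $L$ is the semidirect product of the remaining copies with $K_n$.

Let $k\in K$ run over coset representatives of $K_n$, and put $\phi_k(a,y)=\phi(ayk)$ on $SU(2)^{rn}\times L$. This function is odd in each of the first $rn$ variables. On the Fourier side, $\phi\mapsto\phi_k$ has norm at most $1$ on $\ell^1$ and at most $j^{1/2}$ on $\ell^2$. Hence $\norm{\widehat{\phi_k}}_{4/3}\le j^{1/4}\norm{\widehat\phi}_{4/3}$.

For $b,b'\in t^n\Oo$, we have $b(ayk)b'=a(by\,kb'k^{-1})k$. So on the coset of $k$, the function $\iota_n(\phi)$ equals $(\id\otimes T_k)\phi_k$. Here $T_k$ is the twisting map of $L$ for $\beta(b)=b$ and $\beta'(b)=kbk^{-1}$. By \eqref{eq-T} and Theorem \ref{thm-odd},
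\[
\norm{\iota_n(\phi)}_4^4=\frac1j\sum_k\norm{(\id\otimes T_k)\phi_k}_4^4\le j\,\theta^{4rn}\norm{\widehat\phi}_{4/3}^4,
\]
which proves \eqref{eq-claim}.

A general $\phi\in\mathcal P_n$ has at most $5^n$ components in the spaces $\mathcal P_w$. Each is an average of signed translates of $\phi$, so its Fourier transform has $\ell^{4/3}$-norm at most $\norm{\widehat\phi}_{4/3}$. Thus \eqref{eq-claim} holds on $\mathcal P_n$ with $15$ in place of $3$.

Finally, decompose $\phi\in\mathcal P_n$ into $16^n$ joint eigenfunctions $\phi'$ for left and right translation by $\bigoplus_{0\le i<n}\mathbb F_4t^i\subseteq\Oo$. Again $\phi'\in\mathcal P_n$ and $\norm{\widehat{\phi'}}_{4/3}\le\norm{\widehat\phi}_{4/3}$. If $\phi'$ has characters $\chi',\psi'$, then $\iota_0(\phi')=(W_{\chi'}\otimes W_{\psi'}\otimes1)\iota_n(\phi')$. The lemma follows from \eqref{eq-iota}.
\end{proof}

Let $S_n$ be the object equal to $\Comp$ on the pairs at distance $n$ and to $0$ elsewhere, with $\widetilde G$ acting by identity maps. It is simple, self-conjugate and contained in $S_1^{\otimes n}$. So $\dim\Phi(S_n)\le4^n$ and $d_{S_n}=\norm{R_{S_n}}^2\le5^n$.

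\begin{proposition}\label{prop-radius}
Let $r,n\ge1$. Every irreducible representation $V$ of $\g_r$ of radius $n$ satisfies $\norm{Q_V^{\pm1}}\le5^n$. If $f$ is a linear combination of coefficients of such representations, then
\[
\norm f_4\le(4800\,\theta^r)^n\norm{\widehat f}_{4/3}.
\]
\end{proposition}

\begin{proof}
Write $S=S_n$. Let $D$ be the diagonal part of $S\otimes V$, with projection $p_D$. The morphism
\[
\Theta=(1_S\otimes p_D)(R_S\otimes1_V):V\to S\otimes S\otimes V
\]
sends $\xi\in V_{vw}$ to $1_{vw}\otimes1_{wv}\otimes\xi$. It is therefore an isometry of $V$ into $S\otimes D$. Since $Q_D=1$, we get $\norm{Q_V^{\pm1}}\le\norm{Q_S^{\pm1}}\le5^n$.

Let $\Phi(R_S)=\sum_ia_i\epsilon_i\otimes\epsilon_i'$ be a Schmidt decomposition, so that $(\sum_ia_i)^2\le4^n5^n$. Let $E:\Pol(\widetilde\g_r)\to\Pol(\widetilde K)$ delete all Fourier coefficients of positive radius. Expanding $u^V_{\xi,\eta}=u^{S\otimes S\otimes V}_{\Phi(\Theta)\xi,\Phi(\Theta)\eta}$ and using linearity, we obtain
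\begin{equation}\label{eq-basis}
f=\sum_{i,j}a_ia_j\,u^S_{\epsilon_i,\epsilon_j}\,\phi_{ij},\qquad\phi_{ij}=E\big(u^S_{\epsilon_i',\epsilon_j'}f\big).
\end{equation}
Since $D_{oo}=\bigoplus_wV_{wo}$, property (P) shows that $\phi_{ij}\in\mathcal P_n$.

On the Fourier side, the map $f\mapsto E(u^S_{\epsilon_i',\epsilon_j'}f)$ is contractive on $\ell^1$ by \eqref{eq-A}, and on $\ell^2$ by Plancherel's theorem. Hence $\norm{\widehat{\phi_{ij}}}_{4/3}\le\norm{\widehat f}_{4/3}$. By \eqref{eq-basis}, $\norm f_4\le20^n\max_{i,j}\norm{\phi_{ij}}_{L^4(\widetilde\g_r)}$, and Lemma \ref{lem-zero} completes the proof.
\end{proof}

\begin{theorem}\label{thm-tree}
There are absolute constants $\varepsilon_0,r_0>0$ such that the coamenable non-Kac compact matrix quantum groups $\g_r$ satisfy
\[
\{x\in\re:|x|<\varepsilon_0(p-1)r\}\subseteq I(\g_r,p)
\]
for all $r\ge r_0$ and $1<p<2$. In particular, $[0,1]\subsetneq I(\g_r,p)$.
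\end{theorem}

\begin{proof}
Choose $r_0$ with $4800\,\theta^{r_0/2}\le1$, and put $\varepsilon_0=\log(1/\theta)/\log5$. For $f\in\Pol(\g_r)$, let $f_n$ be its part of radius $n$. The map $\widehat f\mapsto f_n$ from $\ell^p(\widehat{\g_r})$ to $L^{p'}(\g_r)$ is contractive for $p=1$ and $p=2$. For $p=\frac43$ its norm is at most $\theta^{rn/2}$, by Proposition \ref{prop-radius} if $n\ge1$ and by interpolation if $n=0$. Interpolating on either side of $\frac43$ gives
\[
\norm{f_n}_{p'}\le\theta^{rn\delta/2}\norm{\widehat{f_n}}_p,\qquad\delta=\min\Big\{\frac4{p'},\frac4p-2\Big\}\ge2(p-1)\Big(\frac2p-1\Big).
\]
The bound on $Q_V^{\pm1}$ and \eqref{eq-def} give $\norm{\widehat{f_n}}_p\le5^{n|x|(\frac2p-1)}\norm{\F^{(x)}_{p'}(f)}_p$. Therefore
\[
\norm f_{p'}\le\sum_{n\ge0}\big(5^{|x|}\theta^{(p-1)r}\big)^{n(\frac2p-1)}\,\norm{\F^{(x)}_{p'}(f)}_p .
\]
The series converges when $|x|<\varepsilon_0(p-1)r$, and Proposition \ref{prop-youn} (2) applies.
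\end{proof}

\section{Coamenable quantum groups at $p=1$}\label{sec-one}

The interval in Theorem \ref{thm-tree} shrinks to a point as $p\to1$. At $p=1$ the additional range does disappear.

\begin{theorem}\label{thm-one}
We have $I(\g_r,1)=[0,1]$ for every $r\ge0$. In particular, $I(\g_r,1)\ne I(\g_r,p)$ for all $r\ge r_0$ and $1<p<2$.
\end{theorem}

\begin{proof}
First let $r=0$. Fix $n\ge1$, and write $S=S_n$, $H=\Phi(S)$, $u=u^S$ and $R=\Phi(R_S)$. In $\C(P)$ we have $S=S^+\oplus S^-\oplus S^0$, according to whether $\hgt(w)-\hgt(v)$ is $n$, $-n$ or neither. Correspondingly,
\[
H=H^+\oplus H^-\oplus H^0,\qquad R=R^++R^-+R^0,\qquad R^\bullet\in H^\bullet\otimes\Phi(\overline{S^\bullet}).
\]
By \eqref{eq-dim} and \eqref{eq-fiber}, $\dim H^\pm=2^n$, $\norm{R^+}^2=4^n$ and $\norm{R^-}^2=1$. By \eqref{eq-R}, $Q_S$ preserves the three summands, and its traces on $H^+$ and $H^-$ are $4^n$ and $1$. So there is a coefficient $z=u_{\xi,\eta}$ of type $(\lambda,\mu)$ with $\xi\in H^-$, $\eta\in H^+$ and $\mu/\lambda\ge4^n$.

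The bijection $a\mapsto(a\otimes1)R$ from $B(H)$ to $H\otimes H$ intertwines $\alpha(a)=u(a\otimes1)u^*$ with $u\otimes u$. Let $\mathcal B\subseteq B(H)$ correspond to the diagonal part of $S\otimes\overline S$. Then $\alpha(\mathcal B)\subseteq\mathcal B\otimes\Pol(\g_0)$. This diagonal part is the direct sum of those of the three objects $S^\bullet\otimes\overline{S^\bullet}$. For $S^+$ it has dimension $4^n=\dim B(H^+)$, and for $S^-$ it is spanned by $R^-$. Hence
\[
\mathcal B=B(H^+)\oplus\Comp1_{H^-}\oplus\mathcal B^0\quad\text{with }\mathcal B^0\subseteq B(H^0).
\]
Thus $\eta\eta^*\in\mathcal B$, and the projection $\alpha(\eta\eta^*)$ commutes with $\xi\xi^*\otimes1$. It follows that $zz^*=(\xi^*\otimes1)\alpha(\eta\eta^*)(\xi\otimes1)$ is a projection. It is nonzero by \eqref{eq-schur}, so $\norm z_\infty=1$.

For general $r$, restriction from $\widetilde G$ to $G$ commutes with the fiber functors. It therefore induces a $*$-homomorphism $\Pol(\g_r)\to\Pol(\g_0)$, which is contractive for the $L^\infty$-norms because $\g_r$ is coamenable. The part $V$ of $U^{\otimes n}$ supported at distance $n$ is simple and restricts to $S\otimes\Comp^{2^{rn}}$. By \eqref{eq-R} and the definition of $R_V$, we have $Q_V=Q_S\otimes1$. For a unit vector $\epsilon\in\Comp^{2^{rn}}$, the coefficient $u^V_{\xi\otimes\epsilon,\eta\otimes\epsilon}$ has type $(\lambda,\mu)$ and is mapped to $z$, so it has norm one. Lemma \ref{lem-one} finishes the proof.
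\end{proof}

We close with a result for arbitrary coamenable quantum groups. Let $J_h$ be the modular conjugation on $L^2(\g)$. The {\it complex conjugate} $\overline\g$ is obtained by transporting the comultiplication along $a\mapsto J_haJ_h$. In bases where the $Q_\alpha$ are diagonal, its irreducible representations are $(J_hu^\alpha_{ij}J_h)_{i,j}$, with the same matrices $Q_\alpha$.

If $\g$ is coamenable, then $L^\infty(\g)$ is injective \cite{BT03}. Injectivity implies that multiplication is contractive on $L^\infty(\g)\otimes_{\min}L^\infty(\g)'$ \cite[Chapter XV]{Tak03}. We test a representation and its complex conjugate on maximally entangled vectors, a device familiar from \cite{HW08}.

\begin{theorem}\label{thm-double}
Let $\g$ be a non-Kac compact quantum group such that $L^\infty(\g)$ is injective. Then $I(\g\times\overline\g,1)=[0,1]$.
\end{theorem}

\begin{proof}
Choose a representation $v$ with $d_v>n_v$. Both dimensions are additive and multiplicative, so $v^{\otimes k}$ has an irreducible subrepresentation $u$ with $d_u/n_u\ge(d_v/n_v)^k$. The matrix $Q_u$ has at most $L_k=(k+1)^{n_v}$ distinct eigenvalues. Since $\Tr(Q_u^{\pm1})=d_u$, there are eigenvalues $\lambda,\mu$, with multiplicities $m_\lambda,m_\mu$, such that
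\[
m_\lambda\lambda^{-1}\ge d_u/L_k,\qquad m_\mu\mu\ge d_u/L_k .
\]
In particular, $\mu/\lambda\ge L_k^{-2}(d_v/n_v)^{2k}$.

Let $i$ and $j$ run over orthonormal bases of the $\lambda$-eigenspace and the $\mu$-eigenspace, respectively. Then
\[
z_k=(m_\lambda m_\mu)^{-1/2}\sum_{i,j}u_{ij}\otimes J_hu_{ij}J_h
\]
is a coefficient of type $(\lambda^2,\mu^2)$ on $\g\times\overline\g$. Let $\Omega\in L^2(\g)$ be the cyclic vector. As $u_{ij}$ is an eigenvector of the modular group, $J_hu_{ij}\Omega$ is a positive multiple of $u_{ij}^*\Omega$. So \eqref{eq-schur} gives
\[
\la\Omega,u_{ij}J_hu_{ij}J_h\Omega\ra=\norm{u_{ij}^*}_2\norm{u_{ij}}_2=\frac{(\mu/\lambda)^{1/2}}{d_u}.
\]
By injectivity, $\norm{z_k}_\infty\ge(m_\lambda\lambda^{-1}m_\mu\mu)^{1/2}/d_u\ge1/L_k$. Since $L_k$ grows polynomially and $\mu/\lambda$ grows exponentially, Lemma \ref{lem-one} applies.
\end{proof}

\begin{remark}
Theorem \ref{thm-double} does not show that $I(\g,1)=[0,1]$ for every coamenable non-Kac $\g$, because we do not know whether boundedness of $\F^{(x)}_1$ passes from $\g$ to $\g\times\overline\g$. By Theorem \ref{thm-tree}, the corresponding statement is false for every $1<p<2$.
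\end{remark}

\end{document}
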